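# Exact bounds on the reheating phase after Higgs inflation in the hybrid metric-Palatini approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** Constraints on reheating usually treat its duration $N_{re}$ and its mean equation of state $\omega$ as free parameters. We show that they are not free when a quartic inflaton is coupled to the Palatini curvature and its matter couplings are classically scale invariant. The function $a\exp(\langle\phi^2\rangle/12M_{pl}^2)$ is then convex in conformal time, however inhomogeneous and nonlinear the fields become in the Friedmann background. We deduce $0\le\frac12(1-3\omega)N_{re}\le\Delta_{\max}(\xi)$, with $\Delta_{\max}$ given in closed form, without averaging over oscillations or choosing a reheating mechanism. For $\xi\le0.1$ this fixes the tree-level spectral index to about $2\times10^{-4}$. We find $n_s\le0.9655$ for every ghost-free positive coupling, and the tensor limit requires $\xi\gtrsim0.015$. The previously favored value $\xi=10^{-4.1}$ is excluded. The bounds also apply to metric Higgs inflation. Under a condition on the matter trace, the lower bound extends to Palatini Higgs inflation.

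## I. INTRODUCTION

Higgs inflation uses a non-minimal coupling to the curvature to flatten a quartic potential [1]. Its predictions depend on the number of e-folds $N_k$ between horizon crossing and the end of inflation, and therefore on reheating. This dependence enters through the single combination $(1-3\omega)N_{re}$ [2,3].

The hybrid metric-Palatini approach contains both the metric curvature and the curvature of an independent connection [4]. Higgs inflation was formulated in this setting in Refs. [5,6]. Asfour, Bargach, Ladghami, Errahmani and Ouali [7] studied its reheating phase by assigning constant values between $-1/3$ and $1/4$ to $\omega$. They concluded that $\xi=10^{-4.1}$, with instantaneous reheating at $10^{16}$ GeV, reproduces the Planck spectral index. The same parametrization has been used to raise $n_s$ toward the values preferred by ACT and DESI, which requires $\omega>1/3$ [8,9]. The authors of Ref. [8] obtain such a phase by modifying the potential.

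Dynamical estimates of $\omega$ are also available. Averaging over oscillations gives $\omega\simeq1/3$ in a quartic potential [10], and virial arguments and simulations support this value after fragmentation [11]. At large metric coupling $\bar\xi$ there is also a matter-like stage [12]. The work closest to ours is that of Bostan and Şenoğuz [13]. They take $\omega=1/3$ for $\bar\xi\lesssim1$ and estimate a reduction of $N_k$ by $\frac16\ln\bar\xi$ for $\bar\xi\gg1$. These estimates carry no error bounds, and the averaging is least reliable in the first oscillations, where the expansion departs most from that of radiation.

Here we replace the estimates by an exact sum rule and a two-sided inequality, Eqs. (3.4) and (3.12). Our starting point is a dilatation Ward identity of a familiar type [14], whose spatial average also appears in Jordan-frame lattice work [15]. To our knowledge, the convexity law and the resulting bounds are new.

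Section II sets up the model and the assumptions. Section III derives the bounds. Section IV controls the inflationary trajectory and compares the predictions with data. Section V concludes.

## II. THE MODEL

We set $M_{pl}=1$ and consider the action of Refs. [5,7], with a matter sector added:

$$
S=\int d^4x\sqrt{-g}\left[\frac12R+\frac12\xi\phi^2\hat R-\frac12(\partial\phi)^2-\frac\lambda4\phi^4\right]+S_m[g,\phi,\psi].\tag{2.1}
$$

The torsion-free connection appears only in $\hat R$, and we eliminate it as in Refs. [4,6]. Its field equation makes it the Levi-Civita connection of $\phi^2g_{\mu\nu}$, so $\hat R=R-6\Box\phi/\phi$. After an integration by parts,

$$
S=\int d^4x\sqrt{-g}\left[\frac F2R-\frac\alpha2(\partial\phi)^2-\frac\lambda4\phi^4\right]+S_m,\qquad F=1+\xi\phi^2,\quad\alpha=1-6\xi .\tag{2.2}
$$

We use this action to continue the theory through zeros of $\phi$.

The canonical Einstein-frame field $\chi$ obeys $(d\chi/d\phi)^2=(\alpha+\xi\phi^2)/F^2$. The vacuum has a ghost for $\xi>1/6$, so we take $0<\xi<1/6$. Rescaling $\phi$ by $\sqrt\alpha$ turns Eq. (2.2) into metric Higgs inflation with coupling $\bar\xi=\xi/\alpha$. Our results therefore cover that model for every $\bar\xi>0$.

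We make three assumptions.

**(A1)** The metric $g_{\mu\nu}$ is flat Friedmann-Robertson-Walker (FRW) and is sourced by spatial averages $\langle\cdots\rangle$, as in Ref. [15]. The fields may be arbitrarily inhomogeneous and obey their full equations of motion. Averages of spatial divergences vanish.

**(A2)** $S_m$ is Weyl invariant, with $\phi$ of weight $-1$. Its energy density and pressure satisfy $\langle\rho_m\rangle\ge0$ and $\langle\rho_m+P_m\rangle\ge0$.

**(A3)** The homogeneous inflationary attractor dominates until the first zero of $\phi$, at time $t_1$. The Universe keeps expanding in the Einstein frame and thermalizes at some time $t_{re}$. Entropy is conserved afterwards.

The Weyl invariance in (A2) holds classically for gauge and Yukawa interactions of any strength. It also holds for the kinetic term of the angular components of the Higgs doublet, which we include in $S_m$. Masses and the trace anomaly are treated at the end of Sec. III B.

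The scalar equation and the trace of the Einstein equations are

$$
\alpha\Box\phi+\xi\phi R-\lambda\phi^3+\mathcal J=0,\qquad FR=3\Box F+\alpha(\partial\phi)^2+\lambda\phi^4-T_m ,
$$

where $\mathcal J=(-g)^{-1/2}\delta S_m/\delta\phi$ and $T_m$ is the matter trace. We multiply the first equation by $\phi$ and use it to eliminate $\lambda\phi^4$ from the second. Since $\alpha+6\xi=1$, this gives

$$
R=\tfrac12\Box\phi^2+\Theta,\qquad\Theta\equiv\phi\mathcal J-T_m .\tag{2.3}
$$

Under $\delta g_{\mu\nu}=2\sigma g_{\mu\nu}$ and $\delta\phi=-\sigma\phi$, with the matter fields on shell, $\delta S_m=-\int\sqrt{-g}\,\sigma\Theta$. Thus (A2) implies $\Theta=0$, and every coupling constant drops out of Eq. (2.3).

From now on we write

$$
x=\frac{\langle\phi^2\rangle}{12},\qquad F=1+12\xi x,\qquad s=\alpha+12\xi x=F-6\xi,\qquad\mu=\frac{12\xi}{\alpha}.\tag{2.4}
$$

The averaged Friedmann equations are

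$$
3FH^2+3H\dot F=\rho\equiv\Big\langle\frac\alpha2\dot\phi^2+\frac{\alpha(\nabla\phi)^2}{2a^2}+\frac\lambda4\phi^4+\rho_m\Big\rangle,\tag{2.5}
$$

$$
-2F\dot H-\ddot F+H\dot F=\rho+P\equiv\Big\langle\alpha\dot\phi^2+\frac{\alpha(\nabla\phi)^2}{3a^2}+\rho_m+P_m\Big\rangle .\tag{2.6}
$$

The term $3H\dot F$ is half the corresponding term printed in Ref. [7]. The difference is negligible at the couplings studied there.

## III. REHEATING

We define $a_E=\sqrt F\,a$, $dt_E=\sqrt F\,dt$, $N=\ln a_E$ and $H_E=dN/dt_E$. Let $N_{re}$ be the number of e-folds from $t_1$ to $t_{re}$. We define the mean equation of state by $H_E^2(t_{re})/H_E^2(t_1)=e^{-3(1+\omega)N_{re}}$, so that

$$
\Delta\equiv\tfrac12(1-3\omega)N_{re}=\ln\frac{(a_E^2H_E)_{re}}{(a_E^2H_E)_1}.\tag{3.1}
$$

The instantaneous equation of state need not be constant. We count from $t_1$ because the earlier evolution is fixed by the model. It is treated in Sec. IV A.

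### A. Sum rule

Let a prime denote a derivative with respect to conformal time. Then $R=6a''/a^3$ and $\langle\Box\phi^2\rangle=-12(a^2x')'/a^4$. The average of Eq. (2.3) becomes

$$
\frac{a''}{a}+2\frac{a'}{a}x'+x''=\frac{a^2}{6}\langle\Theta\rangle .
$$

For $b=ae^{x}$, the left side equals $b''/b-x'^2$. Hence

$$
b''=b\left(x'^2+\tfrac16a^2\langle\Theta\rangle\right).\tag{3.2}
$$

For $\Theta=0$, the function $b$ is convex. No moment of the field other than $\langle\phi^2\rangle$ appears, so the equation remains exact after the condensate fragments.

Writing $x_N=dx/dN$ and using $b=a_Ee^x/\sqrt F$, we have

$$
\nu\equiv\frac{d\ln b}{dN}=1+\frac sF x_N,\qquad b'=\frac{\nu e^x}{\sqrt F}\,a_E^2H_E .\tag{3.3}
$$

At $t_1$ both $x$ and $x_N$ vanish, so $b'=a_E^2H_E$. The same equality holds in the thermal state, up to relative corrections of order $T_{re}^2\lesssim10^{-6}$, which we drop. Integrating Eq. (3.2) gives the sum rule

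$$
\boxed{\;\Delta=\int_{t_1}^{t_{re}}\frac{x_N^2}{\nu}\,dN\;\ge0 .\;}\tag{3.4}
$$

The denominator is positive because $b'$ starts positive and cannot decrease.

### B. Upper bound

Equations (2.5) and (2.6) are equivalent to

$$
3H_E^2=\frac{\rho}{F^2}+\frac{3\dot F^2}{4F^3},\qquad-2\frac{dH_E}{dt_E}=\frac{\rho+P}{F^2}+\frac{3\dot F^2}{2F^3}.
$$

The Cauchy-Schwarz inequality gives $x\langle\dot\phi^2\rangle\ge3\dot x^2$ and $\langle\phi^4\rangle\ge144x^2$. We drop the nonnegative gradient and matter terms and use $\alpha F+72\xi^2x=s$. With

$$
y=\frac{H_E}{\sqrt{12\lambda}},\qquad\epsilon_1=-\frac{d\ln y}{dN}\ge0,
$$

we obtain

$$
x_N^2\le\frac{2xF^2}{s}\left(1-\frac{x^2}{F^2y^2}\right),\qquad x_N^2\le\frac{2xF^2}{3s}\,\epsilon_1 .\tag{3.5}
$$

Both are equalities for a homogeneous field without matter.

In Sec. IV A we prove that, at the first zero of $\phi$,

$$
y(t_1)\le\frac{\bar x}{F(\bar x)},\qquad\bar x\equiv\frac1{3(1+2\alpha)} .\tag{3.6}
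$$

Since $y$ cannot increase, the relation $X/F(X)=y$ defines a nonincreasing function $X(t)\le\bar x$ for $t\ge t_1$. The first inequality in Eq. (3.5) gives $x\le X$.

We first bound the numerator in Eq. (3.4). By the definition of $X$, we have $\epsilon_1=-X_N/[XF(X)]$. The function $xF^2/s$ increases with $x$, so

$$
x_N^2\le-\frac{2F(X)}{3s(X)}\,X_N .\tag{3.7}
$$

For the denominator, put $\theta=x/X\in[0,1]$ and note that $x/(Fy)\ge\theta$. Equations (3.3) and (3.5) give

$$
(\nu-1)^2\le2xs(1-\theta^2)=\left[2\alpha X\theta+4(1-\alpha)X^2\theta^2\right](1-\theta^2).
$$

On $[0,1]$ we have $2\theta(1-\theta^2)<7/9$ and $4\theta^2(1-\theta^2)\le1$. Therefore

$$
(\nu-1)^2\le\frac X{\bar x}\left[\frac79\alpha\bar x+(1-\alpha)\bar x^2\right]=\frac{X}{9\bar x}\,\frac{3+4\alpha+14\alpha^2}{3+12\alpha+12\alpha^2}\le\frac{X}{9\bar x}.\tag{3.8}
$$

Since $(1-t/3)(1+t/2)\ge1$ for $0\le t\le1$, it follows that

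$$
\nu\ge\frac23,\qquad\frac1\nu\le1+\frac12\sqrt{X/\bar x}.\tag{3.9}
$$

We insert Eqs. (3.7) and (3.9) into the sum rule and use $F/s=1+\mu/[2(1+\mu X)]$:

$$
\Delta\le\frac23\int_0^{\bar x}\left[1+\frac{\mu}{2(1+\mu X)}\right]\left[1+\frac12\sqrt{X/\bar x}\right]dX .\tag{3.10}
$$

Three of the four terms integrate to $\frac89\bar x+\frac13\ln(1+\mu\bar x)$. Because $\mu X/(1+\mu X)$ is increasing, the fourth satisfies

$$
\frac16\int_0^{\bar x}\frac{\mu X}{1+\mu X}\frac{dX}{\sqrt{X\bar x}}\le\frac13\frac{\mu\bar x}{1+\mu\bar x}.\tag{3.11}
$$

We arrive at our main result. Under (A1)–(A3), every reheating history satisfies

$$
\boxed{\;0\le\frac12(1-3\omega)N_{re}\le\Delta_{\max}\equiv\frac89\bar x+\frac13\ln(1+\mu\bar x)+\frac13\frac{\mu\bar x}{1+\mu\bar x}.\;}\tag{3.12}
$$

The right side is independent of $\lambda$, of the matter couplings and of the time needed to thermalize.

For $\xi\to0$, $\Delta_{\max}\to8/81$. For $\bar\xi\gg1$, $\Delta_{\max}\simeq\frac13\ln\bar\xi+1.09$. Reheating changes $N_k$ by approximately $-\Delta/2$, so the logarithm has the same coefficient as the estimate for an undecayed condensate [12,13]. No allowed mechanism can exceed that estimate by more than a constant.

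The proof also controls violations of scale invariance during reheating. Equations (3.5)–(3.9) do not use $\Theta=0$, and a nonzero $\Theta$ adds

$$
\int\frac{\langle\Theta\rangle}{6FH_E^2\,\nu}\,dN\tag{3.13}
$$

to the sum rule. A positive $\Theta$, such as that of a mass term, preserves $\Delta\ge0$. An anomaly of either sign with $|\langle\Theta\rangle|\le3\delta FH_E^2$ moves each limit in Eq. (3.12) by at most $\frac34\delta N_{re}$.

### C. Einstein frame and other hybrid models

If $\bar\xi\gg1$ and $\phi$ is inhomogeneous, imposing the FRW form on the Jordan metric differs from imposing it on the Einstein metric. We now derive $\Delta\ge0$ for the second choice.

By Weyl invariance, the Einstein-frame potential and matter action depend on $\chi$ only through $h(\chi)=\phi/\sqrt{1+\xi\phi^2}$. Define $\Sigma=\lambda h^4-T_m$, with the trace taken in this frame. The field equations give

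$$
\Box\chi=\frac{h_\chi}{h}\Sigma,\qquad R_E=(\partial\chi)^2+\Sigma=\frac12\Box\chi^2+\left(1-\frac{\chi h_\chi}{h}\right)\Sigma .\tag{3.14}
$$

The derivative $d\chi/dh=[(1+\xi\phi^2)(\alpha+\xi\phi^2)]^{1/2}$ increases with $|\phi|$. Hence $h$ is concave for $\chi>0$, and $\chi h_\chi/h\le1$.

Suppose that $\Sigma\ge0$ pointwise. Then Eq. (3.14) has the form of Eq. (2.3) with a nonnegative source. The derivation of Eq. (3.2) shows that $a_E\exp(\langle\chi^2\rangle/12)$ is convex, and again $\Delta\ge0$.

The condition $\Sigma\ge0$ holds for arbitrary fluctuations of a real inflaton and for gases of particles with masses proportional to $|h|$. It is an additional assumption for coherent gauge or Goldstone fields.

The same proof covers the model of Ref. [6], with couplings $\xi_g,\xi_\Gamma\ge0$ to the two curvatures. There $h^2=\phi^2/[1+(\xi_g+\xi_\Gamma)\phi^2]$, and Eq. (2.12) of that paper gives

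$$
\left(\frac{d\chi}{dh}\right)^2=\Pi(\phi^2)\,\frac{1+(\xi_g+\xi_\Gamma)\phi^2}{1+\xi_\Gamma\phi^2},
$$

where $\Pi$ is a polynomial with nonnegative coefficients. This is again increasing. Under the same trace condition, $\omega\le1/3$ therefore holds throughout that family, including Palatini Higgs inflation ($\xi_g=0$).

## IV. REHEATING CONSTRAINTS IN HIGGS INFLATION

### A. Higgs inflation

Slow roll fails before $t_1$, and the resulting error could exceed $\Delta_{\max}$. We therefore bound the exact homogeneous trajectory by comparison functions.

#### 1. Hubble rate at the first zero

The two equalities in Eq. (3.5) give the Hamilton-Jacobi equation [16]

$$
\frac{2xF^2}{9s}\left(\frac{dy}{dx}\right)^2=y^2-\frac{x^2}{F^2},\qquad\frac{dy}{dx}>0 .\tag{4.1}
$$

Consider $\bar y(x)=(x+\bar x/\bar F)/F$, where $\bar F=F(\bar x)$. Its slope is $1/(\bar FF^2)$. This is smaller than the slope prescribed by Eq. (4.1) at $y=\bar y$ provided that

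$$
\frac{2x}{9s}<\bar x^2+2x\bar x\bar F .
$$

It suffices to check this with $\bar F$ replaced by 1. After multiplication by $s/\bar x^2$, the right side minus the left side is

$$
\alpha\left[1-2(1-\alpha)x\right]^2+4(1-\alpha)(3+5\alpha+\alpha^2)x^2>0 .
$$

A solution below $\bar y$ therefore cannot cross it as $x$ decreases.

On the attractor, $\epsilon_1\simeq2/(3xs)$ at large $x$. Thus $Fy-x=x[(1-\epsilon_1/3)^{-1/2}-1]\to0$, and the attractor starts below $\bar y$. Taking $x\to0$ proves Eq. (3.6).

#### 2. Evolution from horizon crossing

Define

$$
u=-\frac{dx}{d\ln a},\qquad\epsilon=-\frac{\dot H}{H^2},\qquad z=\frac\alpha s=\frac1{1+\mu x}.
$$

Equation (2.3), and its combination with Eq. (2.6), give

$$
u\frac{du}{dx}=3u-2+\epsilon(1-u),\qquad x\epsilon=\frac32zu^2+(1-z)(2u-1).
$$

For $v=u/(1-u)=-dx/d\ln b$, these reduce to

$$
v\frac{dv}{dx}=f(x,v)\equiv(v-2)(1+v)^2+\frac{(1+z/2)v^2-1+z}{x}.\tag{4.2}
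$$

Equation (3.2) becomes $d\ln b'=-v\,dx$, so

$$
b'(t_1)=b'(t_k)\exp\int_0^{x_k}v\,dx ,\tag{4.3}
$$

where $k$ labels horizon crossing, $k=a_EH_E$.

We compare $v$ with $v_c=2-D$, where $D=m/(3x+c)$ and $m=1+z$. Put $\beta=z(1-z)/m$, so that $0\le\beta<1/4$. Using $x\,dz/dx=-z(1-z)$, the residual is

$$
\mathcal R_c\equiv\frac xD\left[f(x,v_c)-v_c\frac{dv_c}{dx}\right]=3c-2+\left(\frac m6+\frac12-2c\right)D+\frac c3D^2-(2-D)\left(1-\frac{cD}m+\beta\right).
$$

For $c=1$ we have $0<D<m\le2$ and $D(1-m/3)\le3/4$. Hence

$$
\mathcal R_1=-\left(1-\frac Dm\right)\left(1-D+\frac{mD}3\right)-\beta\left(2-\frac D2\right)<0 .
$$

For $c=3/2$ we have $D\le2m/3$. Hence

$$
\mathcal R_{3/2}=\frac12-2\beta+\left(\frac m6-\frac32+\frac3m+\beta\right)D-\frac{3-m}{2m}D^2\ge\frac12-2\beta+\frac{(2-m)(3-m)}{2m}D>0 .
$$

These signs prevent a solution from leaving the strip $v_1<v<v_{3/2}$ as $x$ decreases.

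At large $x$, $\mathcal R_c\to3c-4-2\beta$. The slow-roll expansion of the attractor therefore corresponds to $c=(4+2\beta)/3$, which lies inside the strip. Consequently $v_1<v<v_{3/2}$ for all $x>0$, and

$$
\int_0^xv\,dx=2x-J,\qquad J_{3/2}\le J\le J_1,\tag{4.4}
$$

$$
J_c=\frac13\ln\left(1+\frac{3x}c\right)+\frac1{3-\mu c}\ln\frac{1+3x/c}{1+\mu x}.\tag{4.5}
$$

The case $\mu c=3$ is understood as a limit.

#### 3. Observables

We use slow roll only near horizon crossing. With $\epsilon_{n+1}=d\ln\epsilon_n/dN$ and $C=\gamma_E+\ln2-2\simeq-0.7296$, the standard next-to-leading-order results are [17]

$$
A_s=\frac{H_E^2}{8\pi^2\epsilon_1}\left[1-2(C+1)\epsilon_1-C\epsilon_2\right],\qquad r=16\epsilon_1(1+C\epsilon_2),
$$

$$
1-n_s=2\epsilon_1+\epsilon_2+2\epsilon_1^2+(2C+3)\epsilon_1\epsilon_2+C\epsilon_2\epsilon_3 .\tag{4.6}
$$

Equations (3.3) and (3.5), with $x_N=-v\nu$, give

$$
\nu=\frac F{F+sv},\qquad\epsilon_1=\frac{3sv^2}{2x(F+sv)^2}.\tag{4.7}
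$$

We substitute $v=2-(1+z)/(3x)+O(x^{-2})$ and use the identities $F/s=1+(1-z)/(2x)$ and $1/s=z+(1-z)/(2x)$. To the required order,

$$
\epsilon_1=\frac2{3xs}\left[1-\frac{2(2-z)}{9x}\right],\quad\epsilon_2=\frac{2(2-z)}{3x}+\frac{2-11z+3z^2}{27x^2},\quad\epsilon_2\epsilon_3=\frac{4(2-2z+z^2)}{9x^2}.
$$

Evaluated at $x=x_k$, the observables are

$$
1-n_s=\frac{4+2z}{3x}+\frac{20+27z-z^2+12C(2+2z-z^2)}{27x^2},\tag{4.8}
$$

$$
r=\frac{32}{3xs}\left[1-\frac{2(1-3C)(2-z)}{9x}\right],\qquad\lambda\simeq\frac{\pi^2}{24}A_s\,r\,\frac{F^2}{x^2}.\tag{4.9}
$$

The terms omitted from $n_s$ are of order $x_k^{-3}\simeq2\times10^{-5}$.

### B. Reheating constraints

With $a_0=1$, entropy conservation gives

$$
b'(t_{re})=\left(\frac{\pi^2g_*}{90}\right)^{1/2}\left(\frac{43}{11g_*}\right)^{2/3}T_0^2 ,\tag{4.10}
$$

which does not contain $T_{re}$. On the other hand, Eqs. (3.3), (3.4), (4.3), (4.4) and (4.7) give

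$$
b'(t_{re})=\frac{k^2}{H_E}\,\frac{\sqrt F}{F+sv}\,e^{3x-J+\Delta}\,\bigg|_{x=x_k}.
$$

We equate the two expressions, eliminate $H_E$ in favor of $A_s$, and expand through order $1/x_k$:

$$
3x_k+\frac12\ln x_k=\Lambda+J-\Delta-\frac{5-8C-(9+4C)z_k}{12x_k},\tag{4.11}
$$

$$
\Lambda=\ln\frac{2\sqrt{12\pi^2A_s}\;b'(t_{re})}{k^2}=115.838 .
$$

Here we used $k=0.05\ \mathrm{Mpc}^{-1}$, $T_0=2.7255$ K, $A_s=2.1\times10^{-9}$ and $g_*=106.75$.

The choice $(J,\Delta)=(J_1,0)$ bounds $x_k$ from above, and $(J_{3/2},\Delta_{\max})$ bounds it from below. Table I follows by iterating Eq. (4.11). No numerical integration is involved.

**Table I.** Ranges allowed by all reheating histories satisfying (A1)–(A3), rounded to the digits shown.

| $\xi$ | $\Delta_{\max}$ | $x_k$ | $n_s$ | $r$ | $\lambda$ |
|---|---|---|---|---|---|
| $10^{-4.1}$ | 0.10 | 38.93–39.06 | 0.9488–0.9489 | 0.26 | $1.6\times10^{-13}$ |
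| 0.015 | 0.12 | 38.71–38.84 | 0.9635–0.9636 | 0.034 | $1.2\times10^{-12}$ |
| 0.05 | 0.20 | 38.58–38.72 | 0.9649–0.9650 | 0.011 | $3.8\times10^{-12}$ |
| 0.10 | 0.43 | 38.43–38.64 | 0.9651–0.9653 | 0.0057 | $7.4\times10^{-12}$ |
| 0.15 | 1.12 | 38.14–38.57 | 0.9649–0.9653 | 0.0038–0.0039 | $1.1\times10^{-11}$ |
| $\bar\xi=10^4$ | 4.16 | 37.09–38.53 | 0.9640–0.9653 | 0.0035–0.0037 | $(1.2\text{–}1.3)\times10^{-11}$ |

A bound valid for all couplings also follows. The upper limit on $x_k$ decreases with $\mu$.

- For $\mu\ge1$, Eq. (4.11) gives $x_k\le38.71$, and Eq. (4.8) gives $1-n_s\ge0.0345$.
- For $\mu\le1$, we have $x_k\le39.06$ and $z_k\ge1/40.06$, so $1-n_s\ge0.0346$.

To the accuracy of Eq. (4.8), therefore,

$$
\boxed{\;n_s\le0.9655\qquad\text{for all }0<\xi<1/6 .\;}\tag{4.12}
$$

This uses only $\Delta\ge0$, so it also holds in the setting of Sec. III C for the action (2.1). Later entropy production or a larger $g_*$ decreases $\Lambda$ and lowers $n_s$.

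The combination of Planck, SPT, ACT and BICEP/Keck gives $n_s=0.9682\pm0.0032$ and $r<0.034$ at 95% confidence [18]. The tensor limit requires $\xi\gtrsim0.015$, and the bound (4.12) lies $0.8\sigma$ below the measured tilt. Adding DESI gives $n_s=0.9728\pm0.0029$ [18]. The model is then at least $2.5\sigma$ low for every coupling and every allowed reheating history.

The first row of Table I contradicts the conclusion of Ref. [7]. At $\xi=10^{-4.1}$ the model is almost minimally coupled quartic inflation, and both $n_s$ and $r$ exclude it. In addition, the value $\lambda=10^{-9}$ adopted there makes $A_s$ several thousand times too large.

#### 1. Reheating duration

For all three couplings considered in Ref. [7], Eq. (3.12) gives

$$
0\le(1-3\omega)N_{re}<0.2 .\tag{4.13}
$$

The values $\omega\le1/4$ used there are thus possible only if $N_{re}<0.8$. Reheating may last much longer, but then $\omega$ must lie within $2\Delta_{\max}/(3N_{re})$ of $1/3$. At the viable coupling $\xi=0.015$, the entire reheating uncertainty in $N_k$ is about $0.06$ e-folds.

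The stiff histories of Ref. [8], with $\omega\ge0.92$ and $N_{re}\simeq25$–$28$, require $\Delta\lesssim-25$. Equation (3.4) shows that no choice of scale-invariant couplings produces them under our assumptions, even through nonlinear preheating.

#### 2. Reheating temperature

Since $H_E$ cannot increase, Eq. (3.6) implies

$$
T_{re}\le\left(\frac{1080\,\lambda}{\pi^2g_*}\right)^{1/4}\left(\frac{\bar x}{\bar F}\right)^{1/2}M_{pl}.\tag{4.14}
$$

This is about $9\times10^{14}$ GeV at $\xi=0.015$ and $2\times10^{15}$ GeV in the last row of Table I. Both values are below the $10^{16}$ GeV found in Ref. [7].

At fixed $g_*$, the temperature enters Eq. (4.11) only through $\Delta$. At $\xi=0.015$, changing $T_{re}$ anywhere in the scale-invariant regime moves $n_s$ by at most about $4\times10^{-5}$. The spectral index therefore cannot determine the reheating temperature at such couplings.

## V. CONCLUSION

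We have shown that classical scale invariance gives an exact convexity law for the expansion after hybrid metric-Palatini Higgs inflation. Together with the Friedmann equations, it confines $(1-3\omega)N_{re}$ to an explicit interval that holds through fragmentation, backreaction and thermalization.

Combining this interval with bounds on the exact inflationary trajectory leaves a nearly one-parameter prediction for $n_s$ and $r$. The model fits current CMB data for $0.015\lesssim\xi<1/6$, and reheating cannot raise its spectral index above $0.9655$.

These results have three limitations. The inflationary potential is taken at tree level, and loop corrections can change $n_s$ [13]. Metric perturbations during reheating are neglected. Finally, for inhomogeneous fields the upper bound on $\Delta$ is proved only with an FRW Jordan metric, which is a real restriction when $\bar\xi\gg1$. With an FRW Einstein metric we have proved only the lower bound, under the trace condition of Sec. III C.
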